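# Inception of a Gaussian Velocity Process in a Deterministic Incompressible Flow at the Sharp Exponent 1/3

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yang, Liu, Liu, Li and Chen proposed that the deterministic motion of a material parcel can turn, at a given instant, into a stochastic process with a damped oscillatory velocity correlation. We prove that such an inception can occur and find the exact regularity it requires. Their correlation functions are first shown to be covariances of stationary Gaussian processes. For each such process we construct a deterministic, divergence-free velocity field on $\mathbb R^3$ that is smooth before the inception time and $1/3$-Hölder in space. The motion of a parcel in this field has a zero-noise limit, which is the same for Brownian, fractional Brownian and stable noise and for random initial errors. After a random delay, the vertical velocity of the limit is exactly the prescribed Gaussian process. Conversely, in every finite dimension, the quadratic variation rate of a parcel's velocity is at most a constant times the cube of the field's $1/3$-Hölder constant. The exponent $1/3$ is therefore attained and cannot be improved.

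## I. Introduction

A speck of dust in the wind moves with a velocity that looks random, although it only follows the air around it. It is natural to ask whether a deterministic equation $\dot X=u(t,X)$ can really produce such a process, and how rough $u$ must be to do so.

Yang et al. [1] approach this question through resonant nondissipative dynamics. They derive a velocity correlation $P$ and regard it as a signed probability density. Their Theorem 4.2 describes inception by assigning probability spaces to the motions before and after a time $t_0$. The transition itself is a hypothesis of that theorem, and no vector field realizing it is given. They also leave open a conflict between two normalizations of $P$.

Randomness that survives the removal of noise is known as spontaneous stochasticity [2]. Bafico and Baldi [3] identified zero-noise limits in one dimension. Drivas, Mailybaev and Raibekas [4], in the work closest to ours, obtained a limit law independent of the regularization for fields with an isolated singular point. Selection is also known for fields with one singular time [5] and for a multiscale lattice model [6]. In general the limit can depend on the regularization [7], and it need not exist for Hölder divergence-free fields [8]. For random fields, recent work gives uniqueness thresholds [9] and Richardson dispersion [10].

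The link between the spatial exponent $1/3$ and Brownian scaling of a parcel's velocity is a classical dimensional prediction [11]. Corresponding Hölder estimates for trajectories have been derived from the Euler and Navier–Stokes equations [12, 13]. To our knowledge, no earlier result realizes a prescribed diffusive velocity process as a zero-noise limit in a fixed field, or determines the regularity at which this is possible. Theorems 4.2 and 5.1 do both, including the endpoint.

Section II identifies the process belonging to $P$. Section III builds a sample space whose paths can be written in a finite alphabet. Section IV stores the letters in the position of a parcel and proves inception. Section V proves sharpness.

Throughout, $t_0=0$, $C$ denotes absolute constants, divergence is understood in distributions, and
$$[u]=\sup_t\sup_{x\ne x'}\frac{|u(t,x)-u(t,x')|}{|x-x'|^{1/3}}.$$

## II. Probability Function

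We read $P$ as the time correlation of a parcel's vertical velocity. Equations (35) and (40) of [1], each extended evenly, are normalized finite sums of terms
$$(\cos\xi_1t+\xi_0\sin\xi_1|t|)\,e^{-\xi_2|t|},\qquad \xi_1\neq0,\quad \xi_2>0. \tag{1}$$
In (35), a term has weight proportional to a coefficient $\Psi_1$, and $\xi_0=\Psi_2/\Psi_1$. In (40), coefficients $\Phi_1,\Phi_2$ play these roles.

With $\omega_0^2=\xi_1^2+\xi_2^2$, the term (1) equals $\int e^{i\lambda t}S(\lambda)\,d\lambda$, where
$$S(\lambda)=\frac1\pi\,\frac{(\xi_2+\xi_0\xi_1)\omega_0^2+(\xi_2-\xi_0\xi_1)\lambda^2}{(\omega_0^2-\lambda^2)^2+4\xi_2^2\lambda^2}. \tag{2}$$
It is therefore a covariance exactly when $|\xi_0\xi_1|\le\xi_2$, a known criterion [14]. We check that the coefficients of [1] always satisfy it strictly.

Put $s=\xi_2/\xi_1$, $w=s^2$, $E=e^{-\pi s}+e^{-3\pi s}$ and $F=2e^{-\pi s}$. Up to a positive factor common to each pair, (36)–(38) and (41)–(43) of [1] give
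$$\begin{aligned}
\Psi_1+\Psi_2/s&=2w^2(w-1)+E(20w^2+48w+32),\\
\Psi_1-\Psi_2/s&=2w(w-2)(w-4)+32+E(30w^2+32w),\\
\Phi_1+\Phi_2/s&=2w(w^2+3w+4)+F(12w^2+40w+32),\\
\Phi_1-\Phi_2/s&=2w(w^2-4w+12)+32+F(26w^2+24w).
\end{aligned}$$
All four are positive. In the first, $w<1$ implies $32E>32e^{-\pi}>1>2w^2(1-w)$. In the second, $2w(w-2)(w-4)\ge-8$. Hence all weights are positive and $|\xi_0|<|s|$.

Let $Q$ be the stationary solution of $\ddot Q+2\xi_2\dot Q+\omega_0^2Q=\dot W$, where $W$ is Brownian motion. Then
$$\omega_0\sqrt{2(\xi_2+\xi_0\xi_1)}\,Q+\sqrt{2(\xi_2-\xi_0\xi_1)}\,\dot Q$$
has spectral density (2). Adding independent processes of this form, multiplied by the square roots of the weights, proves the following.

**Theorem 2.1.** *Each correlation function $P$ above is the covariance of a centered, continuous, stationary Gaussian process $U$ whose spectral density satisfies*
$$\int S\,d\lambda=1,\qquad K^2:=2\pi\sup_\lambda\lambda^2S(\lambda)<\infty. \tag{3}$$
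*Moreover, $U$ is a semimartingale with $\langle U\rangle_t=\sigma^2t$, where $\sigma^2=-2P'(0+)>0$.*

This settles the normalization question. The probability density is $S$, and $P(0)=1$ says that its mass is one. The other quantity, $\int_0^\infty P=\pi S(0)$, is a correlation time.

## III. Sample Space and Borel σ-field

In this section we describe a path by one letter per time interval, with an error of the order of the square root of the interval's length. This is easy for $1/2$-Hölder paths, but the paths of $U$ are not $1/2$-Hölder. Their rare large increments will be recorded at coarser scales.

Fix
$$m=3^{18},\quad M=m^2,\quad A=300m,\quad h_k=m^{-2k},\quad r_k=m^{-3k}\qquad(k\in\mathbb Z).$$

**Definition 3.1.** An interval of *level* $k$ is $I=[jh_k,(j+1)h_k)$ with integer $j\ge0$. It is *initial* if $j=0$ and *proper* otherwise. Under inclusion, the proper intervals form a forest in which each has $M$ children. The *roots*, $1\le j<M$, partition $(0,\infty)$. A *subtree* is a finite connected set in this forest that contains a root.

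Let $\Pi_kV$ be the linear interpolation of a continuous path $V$ on the grid of level $k$, as in Lévy's construction of Brownian motion. For proper $I$ of level $k$, let $D_I\in\mathbb R^{M-1}$ list the values of $m^k(V-\Pi_kV)$ at the interior grid points of level $k+1$. Round its entries toward zero to obtain $q_I$, and put $e_I=|q_I|_\infty$.

Messages will be binary trees. A binary tree is either $\varnothing$, of size $0$, or an ordered pair $(T,T')$ of trees, of size $|T|+|T'|+1$. A *packet of depth* $e\ge1$ consists of an address in $\{0,\dots,M-1\}^e$ and a vector $q\in\mathbb Z^{M-1}$ with $|q|_\infty=e$.

A packet can be written as a self-delimiting binary word of length at most $Ce$. Words of length $n$ inject into trees of size at most $2n$ through $0v\mapsto(\varnothing,v)$ and $1v\mapsto((\varnothing,\varnothing),v)$. We may thus fix $C_1\ge1$ and an injection from finite sets of packets to trees under which total depth $\Sigma$ gives size at most $C_1\Sigma$. Put $c_0=1/(2C_1(2M+1))$.

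**Definition 3.2.** The sample space $\Omega$ is the Borel set of $V\in C[0,\infty)$ such that $|V(t)|\le\sqrt t$ at the endpoints of all roots, and
$$\sum_{I\in\mathcal S}e_I\le c_0|\mathcal S|\quad\text{for every subtree }\mathcal S. \tag{4}$$

Fix $V\in\Omega$. If $J$ lies $n$ generations below its root, then (4) applied to its ancestral line gives $e_J\le n$. On a root of level $k_0$, expand
$$V=\Pi_{k_0}V+\sum_{k\ge k_0}(\Pi_{k+1}-\Pi_k)V. \tag{5}$$
The first term is bounded by $\sqrt t$, and the term $k=k_0+n$ by $(n+1)m^{-k_0-n}$. Hence
$$|V(t)|\le3\sqrt t. \tag{6}$$

**First, we code the regular part.** Let $W_I$ be the piecewise linear function supported on $I$ with interior values $m^{-k}q_I$, and put $\bar V=V-\sum W_I$. In the expansion (5) of $\bar V$, the term of index $j$ is bounded by $m^{-j}$ and is linear on intervals of level $j+1$. On a proper interval of level $k$, the oscillation of $\bar V$ is therefore at most
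$$2m^{1-k}+\sum_{j<k}2m^{j+2-2k}+\sum_{j\ge k}2m^{-j}\le7m^{1-k}. \tag{7}$$
Put $n_I=\lfloor m^{k-1}\bar V(\min I)\rfloor$ and $d_I=n_I-m\,n_{\mathrm{parent}(I)}$, with $d_I=n_I$ at roots. By (7), $|d_I|\le8m$.

**Second, we move the exceptional part upward.** Whenever $e_J\ge1$, post the relative address of $J$ and the vector $q_J$ as a packet at the ancestor $e_J$ generations above $J$.

Take finitely many packets posted in a subtree $\mathcal S$, of total depth $\Sigma$. Adjoining the paths to their destinations adds at most $\Sigma$ intervals. So (4) gives $\Sigma\le c_0(|\mathcal S|+\Sigma)$, whence $\Sigma\le2c_0|\mathcal S|$. Each $I$ thus holds finitely many packets, and the trees $R_I$ representing them satisfy
$$(2M+1)\sum_{I\in\mathcal S}|R_I|\le|\mathcal S|. \tag{8}$$

**Third, we transmit the trees $R_I$ using 18 instructions.** The scheme passes overflow toward the root, as in parking on trees [15]. Consecutive Catalan numbers have ratio at most 4. Hence there are maps $G_1,\dots,G_4$ such that every nonempty tree is $G_i(T)$ for some $i$ and some $T$ of size one less.

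The decoder is fixed and works downward. Each interval receives a tree from its parent, and roots receive $\varnothing$. The instruction says whether to keep this tree or erase it to $\varnothing$. Call the result $T$. The instruction then selects one of nine actions:

- *Idle:* output $\varnothing$ and send $\varnothing$ to all children.
- *Relay $i$:* output $\varnothing$ and send $G_i(T)$ to all children.
- *Unpack $i$:* if $G_i(T)=(R,(T_0,(\dots,(T_{M-2},T_{M-1})\dots)))$, output $R$ and send $T_j$ to child $j$. Otherwise idle.

We claim that the instructions can be chosen so that every $I$ outputs $R_I$. Suppose first that only finitely many $R_I$ are nonempty. Working upward, we assign to each $I$ a tree $T_I$ that it must receive. Call $I$ *needy* if $T_I\ne\varnothing$. Exactly the intervals that are not needy erase their input. There are three cases:

- If $R_I=\varnothing$ and no child is needy, idle, with $T_I=\varnothing$.
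- If $R_I=\varnothing$ and exactly one child $J$ is needy, relay $T_J$, with $|T_I|=|T_J|-1$.
- Otherwise unpack $R_I$ and the children's trees, with $|T_I|=|R_I|+\sum_J|T_J|+M-1$.

By induction, each needy $I$ is the top of a finite connected set $\mathcal S$ with
$$|T_I|+M\le(2M+1)\sum_{J\in\mathcal S}|R_J|-|\mathcal S|. \tag{9}$$
Indeed, take $I$ together with the sets of its $p$ needy children. The relay case is immediate. The unpack case requires $|R_I|+(2-p)M\le(2M+1)|R_I|$, which holds because $p\ge2$ or $|R_I|\ge1$. By (8) and (9), no root is needy, so all outputs are correct.

In general, enumerate the proper intervals. The assignments that are correct at the first $n$ intervals form a decreasing sequence of nonempty compact sets. Choose the lexicographically least element of their intersection. It is the limit of their least elements, so it is Borel in $V$.

Let $a_I(V)\in\{1,\dots,A-1\}$ encode $d_I$ and the instruction at $I$. This is possible because $18(16m+1)<A$. Put $a_I(V)=0$ on initial intervals.

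**Theorem 3.1.** *If $I$ has level $k$ and $V,V'\in\Omega$ have the same letters on all intervals containing $I$, then $\sup_I|V-V'|\le16m^{1-k}$. In particular, $\Omega$ is equicontinuous on bounded intervals.*

*Proof.* For initial $I$, use (6). For proper $I$, the letters determine $n_I$, so $|\bar V-\bar V'|\le15m^{1-k}$ on $I$ by (7).

They also determine all packets posted at $I$ or above. Thus $W_J=W'_J$ for $J\supseteq I$. If $J$ lies $n\ge1$ generations below $I$, then either $W_J=W_J'$ or both $e_J,e_J'<n$. These terms contribute at most $2\sum_nnm^{-k-n}\le m^{1-k}$.

Finally, only finitely many proper intervals of level at most $k$ meet a bounded time interval. So $\Omega$ is totally bounded there in the uniform norm. ∎

**Fourth, we place $U$ in $\Omega$.** Let $\chi_s$ be $0$ on $[0,s/2]$, linear on $[s/2,s]$ and $1$ afterward. Fix $\delta,\theta>0$. For $s\ge\delta$, put
$$V=\chi_sU/L,\qquad L=(1+K+\sqrt{2/\delta})/\theta.$$
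For a compactly supported step function $\psi$, the standard deviation of $\int\psi\,d(\chi_sU)$ is the $L^2(S\,d\lambda)$ norm of $\int\psi(\chi_s'+i\lambda\chi_s)e^{i\lambda t}dt$. By (3) and Plancherel's theorem, this is at most $\|\psi\chi_s'\|_1+K\|\psi\|_2$. Hence
$$\operatorname{Var}V(t)\le\theta^2,\qquad\operatorname{Var}\int\psi\,dV\le\theta^2\|\psi\|_2^2.$$

Each entry of $D_I$ is $\int\psi\,dV$ for some $\psi$ that is supported on $I$, has mean zero, is constant on each child, and has $\|\psi\|_2^2\le1/4$. Such functions are orthogonal for different $I$.

If a subtree of size $n$ violates (4), then some choice of one signed entry per interval has sum greater than $c_0n$. Each such sum is Gaussian with variance at most $\theta^2n/4$. There are at most $2^{Mn}$ subtrees of size $n$ at a given root, and at most $(2M)^n$ choices for each. The probability of a violation of size $n$ at that root is thus at most $\kappa^n$, where
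$$\kappa=2^{M+1}Me^{-2c_0^2/\theta^2}.$$

For a root of level $k$, put $\nu=\lfloor\max(-k,0)/2\rfloor$. A violation of size at most $\nu$ requires an entry of modulus at least 1 in the first $\nu$ generations. There are at most $M^{\nu+1}$ such entries, each with standard deviation at most $2\theta m^{-\nu}$. Adding the endpoint condition, and omitting the roots on which $V$ vanishes, we obtain
$$\mathbb P(V\notin\Omega)\le M\sum_{k:\,Mh_k>s/2}\Big(\sum_{n>\nu}\kappa^n+2M^{\nu+1}e^{-M^\nu/(8\theta^2)}+4e^{-h_k/(2\theta^2)}\Big). \tag{10}$$

**Theorem 3.2.** *Let $U$ be a centered, continuous, stationary Gaussian process satisfying (3), and let $\delta,\eta>0$. There are a constant $L$ and an almost surely finite random time $\tau$ such that $\mathbb P(\tau>\delta)\le\eta$ and $\chi_\tau U/L\in\Omega$ almost surely.*

*Proof.* The series (10) converges when $\kappa\le1/2$. By dominated convergence, it is at most $\eta$ at $s=\delta$ if $\theta$ is small. For this $\theta$ it tends to zero as $s\to\infty$. Let $\tau$ be the least $s\in\{\delta,2\delta,\dots\}$ with $\chi_sU/L\in\Omega$. ∎

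## IV. Inception of a Stochastic Process

We now build the flow. Write points as $(y,z)\in\mathbb C\times\mathbb R$. The horizontal position $y$ will carry the letters of Section III, and the vertical velocity will read them.

**Definition 4.1.** An *admissible noise* is a càdlàg process $(N_t)_{t\ge-1}$ in $\mathbb R^3$ such that $N^z_0$ has a density and, almost surely, $|N^z_t-N^z_0|=O(|t|^\alpha)$ as $t\uparrow0$ for some $\alpha>0$. A field $u$ *selects* a process $X$ if, for every admissible noise and all processes $X^\varepsilon$ solving
$$X^\varepsilon_t=\int_{-1}^tu(s,X^\varepsilon_s)\,ds+\varepsilon N_t, \tag{11}$$
the continuous paths $X^\varepsilon-\varepsilon N$ converge to $X$ in law, locally uniformly, as $\varepsilon\downarrow0$.

Brownian, fractional Brownian and isotropic stable processes started at time $-1$ are admissible. So is a constant random vector with a density, which represents an error in the initial position.

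Fix any Borel probability measure $\mu$ on $\Omega$.

**First, we store the letters in the plane.** The construction is a time-dependent relative of Assouad's embedding [16]. Discard the initial intervals of level $k\le0$. Give $I=[jh_k,(j+1)h_k)$ the *lifetime* $((j-\frac13)h_k,(j+\frac43)h_k)$, and let $s_I(t)$ be the distance from $t$ to the complement of this lifetime. Put $\ell_I=m^{-2k-1}$ for even $j$ and $\ell_I=m^{-2k-2}$ for odd $j$. Intervals alive at the same time have different $\ell_I$.

Choose a $C^1$ curve $\gamma:[0,\infty)\to\mathbb C$ with $\gamma(s)=is^{3/2}$ on $[0,1]$, $1\le|\gamma|\le2$ on $[1,2]$, and $\gamma=1$ afterward. For a labeling $a$ with letters in $\{0,\dots,A\}$ and for $t\ge0$, define
$$\rho_I(t)=\ell_I^{3/2}\gamma\big(s_I(t)/\ell_I\big),\qquad Y_a(t)=\sum_Ia_I\rho_I(t).$$
Then $|\dot\rho_I|\le C|\rho_I|^{1/3}$, and $\rho_I=\ell_I^{3/2}\ge r_{k+1}$ on $I$. The series converges in $C^1$ on bounded intervals, uniformly in $a$.

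At a fixed time, the living intervals fall into two overlapping classes, defined by $s_I\ge\ell_I$ and by $s_I<2\ell_I$. Within each class, any two of the moduli $|\rho_I|$ differ by a factor of at least
$$m^{3/2}/16\ge4A+1. \tag{12}$$
This is clear for the first class. In the second, suppose $\ell_J<\ell_I$ and $J$ has level $k$. Since $3$ divides $M$, the lifetime endpoints of $I$ are at least $h_k/3$ from those of $J$. Hence $s_I\ge h_k/3-2\ell_J\ge m\ell_J/4$. It follows that $|\rho_I|\ge(m\ell_J/4)^{3/2}$, whereas $|\rho_J|\le2\ell_J^{3/2}$.

Put $\Delta_t(a,a')=\max\{|\rho_I(t)|:a_I\ne a_I'\}$, with value zero if $a=a'$. Then
$$\tfrac12\Delta_t(a,a')\le|Y_a(t)-Y_{a'}(t)|\le4A\,\Delta_t(a,a'). \tag{13}$$
The upper bound follows by summing two geometric series. For the lower bound, let $I$ attain the maximum. By (12), the other terms of any class containing $I$ total at most $\Delta_t/4$. This suffices if $I$ is in both classes. If $I$ is only in the first class, then $\rho_I$ is real and all terms outside that class are imaginary, so we take real parts. If $I$ is only in the second, we take imaginary parts.

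**Second, we make every $Y_a$ a trajectory of one incompressible field.** Fix $I$ and a time $t_*\ge0$ in its lifetime, and put $\rho=|\rho_I(t_*)|$. The relation $\Delta_{t_*}(a,a')<\rho$ is an equivalence relation with finitely many classes $Q$, and $a_I$ is constant on each. By (13), their position sets have diameter at most $4A\rho$ and are at least $\rho/2$ apart.

For each set choose a point $y_Q$ in it and a smooth cutoff $\vartheta_Q$ that equals 1 within $\rho/8$ of it and vanishes beyond $\rho/5$. We may arrange $|\nabla^j\vartheta_Q|\le C\rho^{-j}$ for $j\le2$. Let $\psi_v$ be the linear function with $\nabla^\perp\psi_v=v$, and set
$$\mathcal E(y)v=\sum_Qa_I(Q)\,\nabla^\perp\big(\vartheta_Q(y)\psi_v(y-y_Q)\big).$$
This field is divergence-free, with $|\mathcal E|\le C$ and $|\nabla\mathcal E|\le C/\rho$. For $t$ near $t_*$, we have $\rho/2\le|\rho_I(t)|\le2\rho$ and $\mathcal E(Y_a(t))v=a_Iv$ for all $a$.

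Glue these fields by a locally finite partition of unity in time, and take $v=\dot\rho_I(t)$. The result $b_I$, extended by zero outside the lifetime, is continuous and divergence-free, and
$$b_I(t,Y_a(t))=a_I\dot\rho_I(t),\qquad|b_I|\le C|\rho_I|^{1/3},\qquad|\nabla b_I|\le C|\rho_I|^{-2/3}.$$
The sum $b=\sum b_I$ converges locally uniformly. Only intervals of the second class contribute, and they have $h_k\le3t/2$. By (12), the sum of $\min(|\rho_I|^{1/3},r|\rho_I|^{-2/3})$ over that class is at most $Cr^{1/3}$. Therefore
$$[b]\le C,\qquad|b|\le C\sqrt t,\qquad b(t,Y_a(t))=\dot Y_a(t). \tag{14}$$

**Third, we read the letters.** Write $Y_V=Y_{a(V)}$. Suppose that, among the intervals containing $t$, the letters of $V$ and $V'$ first differ at level $k$. Theorem 3.1 gives $|V(t)-V'(t)|\le16m^{2-k}$, and (13) gives $|Y_V(t)-Y_{V'}(t)|\ge r_{k+1}/2$. If the letters never differ, then $V(t)=V'(t)$. So, for an absolute constant $C_2$,
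$$|V(t)-V'(t)|\le C_2|Y_V(t)-Y_{V'}(t)|^{1/3}.$$
Let $g(t,y)$ be McShane's extension [17],
$$\inf_{V\in\Omega}\big(V(t)+C_2|y-Y_V(t)|^{1/3}\big),$$
truncated to $[-3\sqrt t,3\sqrt t]$. It is continuous by equicontinuity. In view of (6),
$$[g]\le C_2,\qquad g(t,Y_V(t))=V(t). \tag{15}$$
Let $\Gamma(V)$ be the path equal to $0$ on $[-1,0]$ and to $(Y_V(t),\int_0^tV)$ for $t\ge0$. The map $\Gamma$ is Borel.

**Fourth, we make countably many trajectories stable.** Empirical measures of independent samples in a separable metric space converge weakly almost surely [18]. We may therefore fix $V^1,V^2,\ldots\in\Omega$ such that the empirical measures of $\Gamma(V^n)$ converge to $\Gamma_*\mu$.

In $a(V^n)$, replace every letter of level $n$, including the initial one, by the unused letter $A$. Call the resulting curve $Y^n$. Then
$$|Y^n-Y_{V^n}|\le r_n,\qquad p_n:=Y^n(0)=Am^{-3/2}r_n\in(0,r_n].$$
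By (13), $|Y^n-Y^{n'}|\ge r_{n+1}/2$ at all times when $n<n'$. With $\bar r_n=r_{n+1}/10$, the discs of radius $2\bar r_n$ about $Y^n(t)$ are thus disjoint.

Let $\psi_n(t,\cdot)$ be the stream function of $b(t,\cdot)-\dot Y^n(t)$ that vanishes at $Y^n(t)$. Let $\vartheta$ be a smooth cutoff equal to 1 on the unit disc and supported in the disc of radius 2. Set
$$\tilde b=b-\sum_n\nabla^\perp\Big(\vartheta\big((y-Y^n(t))/\bar r_n\big)\psi_n\Big).$$
On the $n$th disc, (14) gives $|\nabla\psi_n|+|\psi_n|/\bar r_n\le C\min(\bar r_n^{1/3},\sqrt t)$. The $n$th term obeys the same bound and has Hölder seminorm at most $C$. Since the supports are disjoint, $\tilde b$ is continuous and divergence-free, with $[\tilde b]\le C$ and $|\tilde b|\le C\sqrt t$. Moreover,
$$\tilde b(t,y)=\dot Y^n(t)\quad\text{whenever }|y-Y^n(t)|\le\bar r_n. \tag{16}$$

**Fifth, a shear lets the noise choose a disc.** For $k\ge1$, divide each half of the shell $r_{5k+5}<|z|\le r_{5k}$ into $2k^2$ equal cells. Label them cyclically by $2k+1,\dots,4k$, and let $n(z)$ be the label at $z$. Put $w_k=r_{5k}/(20k^3)$. Call $z$ *good* if it is at least $2w_k$ from the ends of its cell. The other points fill at most a fraction $1/k$ of each cell.

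Choose a smooth $\phi_k$ supported in this shell that equals $p_{n(z)}$ at distance at least $w_k$ from the cell ends, with $0\le\phi_k\le r_{2k}$ and $|\phi_k'|\le Cr_{2k}/w_k$. Then
$$[\phi_k]\le Cr_{2k}w_k^{-1/3}\le Ckm^{-k}.$$
Choose a smooth $\beta_k$ supported in $(-2^{1-k},-2^{-k})$, with integral 1 and $0\le\beta_k\le C2^k$. Define
$$u(t,y,z)=\begin{cases}\big(\sum_k\beta_k(t)\phi_k(z),\ 0\big),&t<0,\\[2pt]\big(\tilde b(t,y),\ g(t,y)\big),&t\ge0.\end{cases} \tag{17}$$

**Theorem 4.1.** *For every Borel probability measure $\mu$ on $\Omega$, the field (17) is continuous, divergence-free, smooth for $t<0$ and bounded on bounded time intervals, with $[u]\le C$. If $V$ has law $\mu$, then $u$ selects $\Gamma(V)$, and $\Gamma(V)$ almost surely solves $\dot X=u(t,X)$.*

*Proof.* The regularity follows from the bounds above, since both branches of (17) tend uniformly to zero as $t\to0$.

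Fix $T>0$ and a path of the noise with $N_0^z\neq0$, and put $\tilde X=X^\varepsilon-\varepsilon N$. For small $\varepsilon$, the point $z=\varepsilon N^z_0$ lies in a shell $k$. As $\varepsilon\to0$ we have $k\to\infty$ and $\varepsilon=O(r_{5k})$, with constants depending on the path.

For $t\le0$, the height of the parcel is $\varepsilon N_t^z=O(r_{5k})$. For small $\varepsilon$ it therefore never enters a shell $k'\le k/2$. The remaining shears act only when $|t|<2^{1-k/2}$. At those times the height differs from $z$ by $O(r_{5k}2^{-\alpha k/2})$, which is eventually less than $w_k$. Consequently, if $z$ is good and $n=n(z)$, then $\tilde X$ moves along a segment from $0$ to $(p_n,0)$ during $[-1,0]$.

Since $n\le4k$, we also have $\varepsilon\sup_{[-1,T]}|N|<\bar r_n/2$ for small $\varepsilon$. The difference $\tilde X^y-Y^n$ vanishes at time $0$. By (16), its derivative vanishes as long as its modulus is less than $\bar r_n/2$. Hence $\tilde X^y=Y^n$ on $[0,T]$, and (15) gives
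$$\sup_{[-1,T]}|\tilde X-\Gamma(V^n)|\le C(1+T)\Big(r_n+\varepsilon\sup_{[-1,T]}|N|\Big)^{1/3}. \tag{18}$$
The right side tends to zero because $n>2k$.

Suppose that $H$ is bounded and measurable and that $s^{-1}\int_0^sH\to c$ as $s\to0$ from both sides. Then $\mathbb EH(\varepsilon N_0^z)\to c$. This is immediate for step densities and follows in general by $L^1$ approximation.

Taking $H$ to be the indicator of the good set shows that $z$ is good with probability tending to one. Next take $H(z)=F(\Gamma(V^{n(z)}))$, where $F$ is bounded and Lipschitz on $C([-1,T];\mathbb R^3)$. The mean of $H$ over a full cycle of cells in shell $k$ is
$$\frac1{2k}\sum_{2k<n\le4k}F(\Gamma(V^n))\longrightarrow\int F\circ\Gamma\,d\mu.$$
If $s$ lies in shell $k$, the one incomplete cycle between $0$ and $s$ has length $O(|s|/k)$. So $H$ has the required mean. By (18) and dominated convergence, $\mathbb EF(\tilde X)\to\int F\circ\Gamma\,d\mu$, which proves selection.

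Finally, the continuous functional $x\mapsto\sup_{t\le T}|x_t-\int_{-1}^tu(s,x_s)\,ds|$ tends to zero along $\tilde X$ by (11). It therefore vanishes almost surely on the limit. ∎

We can now state the main result.

**Theorem 4.2.** *Let $U$ be any process from Theorem 2.1, or more generally from Theorem 3.2, and let $\delta,\eta>0$. There is a deterministic, continuous, divergence-free field $u$ on $\mathbb R^3$, smooth for $t<0$ and with $[u]<\infty$, together with a random solution $X$ of $\dot X=u(t,X)$, such that:*

1. *$X=0$ on $[-1,0]$, and this is the only solution on that interval starting at the origin.*
2. *$\dot X^z_t=U_t$ for all $t\ge\tau$, where $\tau<\infty$ almost surely and $\mathbb P(\tau>\delta)\le\eta$.*
3. *$u$ selects $X$, so the zero-noise limit exists and is the same for all admissible noises.*

*Proof.* Apply Theorem 4.1 to the law of $V=\chi_\tau U/L$ from Theorem 3.2. Replace the field by $Lu(t,x/L)$, and put $X=L\Gamma(V)$. This only rescales $\varepsilon$ in (11), and it gives $\dot X^z=\chi_\tau U$ for $t\ge0$. Uniqueness up to time $0$ follows from smoothness for $t<0$ and continuity of solutions. ∎

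## V. Properties and Sharpness

Since $\dot X^z=\chi_\tau U$, the law of the entire vertical velocity after time $t$ is within $\mathbb P(\tau>t)$ of the stationary Gaussian law in total variation. By the Cauchy–Schwarz inequality, the correlation of [1] is recovered uniformly in the lag:
$$\sup_{s\ge0}\big|\mathbb E\,\dot X^z_t\dot X^z_{t+s}-P(s)\big|\le\sqrt{3\,\mathbb P(\tau>t)}\longrightarrow0.$$

The delay cannot be bounded. If $[u]<\infty$, two solutions that agree at time $0$ are at distance at most $(2[u]t/3)^{3/2}$ at time $t$. Thus $\dot X_t$ is a bounded random variable and cannot equal $U_t$ almost surely.

It remains to show that no smoother field works, however many coordinates it has. The idea is that a smoother field has too few distinguishable solutions. Two independent trajectories would then have nearly equal velocities more often than a diffusion allows.

**Theorem 5.1.** *Let $u:[0,T]\times\mathbb R^d\to\mathbb R^d$ be continuous. Using the maximum norm, put*
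$$\Lambda=\liminf_{r\downarrow0}\ r^{-1/3}\sup_t\sup_{|x-x'|\le r}|u(t,x)-u(t,x')|.$$
*Let $X$ be a random solution of $\dot X=u(t,X)$, and let $U$ be any continuous real semimartingale on the same probability space. Almost surely on the event that a given component of $\dot X$ equals $U$ throughout $[0,T]$,*
$$\langle U\rangle_T\le9d\,\Lambda^3T. \tag{19}$$

*Proof.* Assume $\Lambda<\infty$. Write $U=U_0+\mathcal M+\mathcal A$, where $\mathcal M$ is a continuous local martingale and $\mathcal A$ has finite variation. Let $\mathcal G$ be the event in the statement, intersected with
$$\{\langle U\rangle_T\ge q,\ \ |X_0|\le R,\ \ \|\mathcal A\|_{\mathrm{TV}}\le R\}.$$
It suffices to prove $q\le9d\Lambda^3T$ whenever $\mathbb P(\mathcal G)>0$.

Fix $\Lambda'>\Lambda$. Let $r\downarrow0$ along a sequence on which the double supremum is at most $\epsilon:=\Lambda'r^{1/3}$, and put $h=r/(2\epsilon)$. Partition space into half-open cubes of side $r/2$. The *itinerary* of a solution is its sequence of cubes at the times $jh\le T$.

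Two solutions in the same cube at time $jh$ stay within $r$ for a further time $h$, and their velocities stay within $\epsilon$. Each cube therefore has at most $3^d$ possible successors at each step. The number of itineraries on $\mathcal G$ is at most
$$\mathcal N=(4R/r+2)^d\,3^{2dT\Lambda'^3/\epsilon^2}.$$
Take an independent copy $(X',U')$. By the Cauchy–Schwarz inequality, the event $\mathcal C$ that both copies lie in $\mathcal G$ and share an itinerary has probability at least $\mathbb P(\mathcal G)^2/\mathcal N$.

On $\mathcal C$, the difference $Z=U-U'$ satisfies $|Z|\le\epsilon$ and $\langle Z\rangle_T=\langle U\rangle_T+\langle U'\rangle_T\ge2q$. Consider the local martingale $B=-2\int Z\,d(\mathcal M-\mathcal M')$. By Itô's formula for $Z^2$, on $\mathcal C$ we have
$$B_T\ge\langle Z\rangle_T-\epsilon^2-4R\epsilon,\qquad\langle B\rangle_T\le4\epsilon^2\langle Z\rangle_T.$$
The variable $\exp(\lambda B_T-\lambda^2\langle B\rangle_T/2)$ has mean at most one. Taking $\lambda=1/(4\epsilon^2)$ gives
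$$\frac{\mathbb P(\mathcal G)^2}{\mathcal N}\le\mathbb P(\mathcal C)\le\exp\Big(-\frac q{4\epsilon^2}+\frac14+\frac R\epsilon\Big).$$
Take logarithms, multiply by $\epsilon^2$, and let $r\to0$ and then $\Lambda'\downarrow\Lambda$. This yields $q\le8(\ln3)\,d\Lambda^3T\le9d\Lambda^3T$. ∎

Suppose a field reproduces a process from Theorem 2.1 on some time interval with positive probability. Then (19) forces
$$\Lambda\ge\Big(\frac{-2P'(0+)}{9d}\Big)^{1/3}>0.$$
This excludes every Hölder exponent above $1/3$, and even every modulus of continuity that is $o(r^{1/3})$. The obstruction uses neither incompressibility nor any equation for $u$.

## VI. Summary

The correlation functions of [1] belong to ordinary Gaussian processes. Each of these processes can be born from rest in a deterministic incompressible flow, with a law that does not depend on which admissible noise triggers it. The spatial Hölder exponent $1/3$ suffices in three dimensions, and no larger exponent suffices in any finite dimension.

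The construction is kinematic. The field is designed for the given process and one release point, its constants are very large, and $\tau$ need not be a stopping time. We do not claim that the field solves the Euler equations or the thermodynamic model of [1].

## References

1. L. Yang, Y. Liu, J. Liu, H. Li and W. Chen, *A probability space at inception of stochastic process*, arXiv:2510.20824.
2. D. Bernard, K. Gawędzki and A. Kupiainen, *Slow modes in passive advection*, J. Stat. Phys. 90 (1998).
3. R. Bafico and P. Baldi, *Small random perturbations of Peano phenomena*, Stochastics 6 (1982).
4. T. D. Drivas, A. A. Mailybaev and A. Raibekas, *Statistical determinism in non-Lipschitz dynamical systems*, arXiv:2004.03075.
5. G. Mescolini, J. Pitcho and M. Sorella, *On vanishing diffusivity selection for the advection equation* (2025). See also the work of Pitcho reviewed in [8].
6. A. A. Mailybaev and A. Raibekas, *Spontaneously stochastic Arnold's cat*, arXiv:2111.03666.
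7. W. Ruffenach, E. Simonnet and N. Valade, *Spontaneous stochasticity and the Armstrong–Vicol passive scalar*, preprint (2025).
8. L. Galeati, F. Giovagnini and M. Sorella, *Non-selection of Lagrangian trajectories in the zero-noise limit for a class of stochastic regularizations*, arXiv:2606.07096.
9. M. Colombo, E. Hess-Childs and K. Rowan, *Effective Lagrangian regularity and the uniqueness threshold for random Hölder velocity fields*, arXiv:2608.05931.
10. C. Fefferman and S. Mayboroda, *Richardson dispersion, anomalous dissipation, and an Obukhov–Corrsin–Yaglom law for a kinematic model of turbulence*, arXiv:2611.07694.
11. L. D. Landau and E. M. Lifshitz, *Fluid Mechanics*, 2nd ed. (1987), §33.
12. P. Isett, *Regularity in time along the coarse scale flow for the incompressible Euler equations*, arXiv:1307.0565.
13. M.-Y. Chang, *A Hölder estimate for the trajectories of the Navier–Stokes equations*, arXiv:2605.22006.
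14. D. Foreman-Mackey, E. Agol, S. Ambikasaran and R. Angus, *Fast and scalable Gaussian process modeling with applications to astronomical time series*, Astron. J. 154 (2017).
15. C. Goldschmidt and M. Przykucki, *Parking on a random tree*, Combin. Probab. Comput. 28 (2019).
16. P. Assouad, *Plongements lipschitziens dans $\mathbb R^n$*, Bull. Soc. Math. France 111 (1983).
17. E. J. McShane, *Extension of range of functions*, Bull. Amer. Math. Soc. 40 (1934).
18. V. S. Varadarajan, *On the convergence of sample probability distributions*, Sankhyā 19 (1958).
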